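\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}

\def\C{\mathcal C}
\def\en{\mathbb N}
\def\er{\mathbb R}
\def\ep{\varepsilon}
\DeclareMathOperator{\height}{ht}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Distances for countable compacta of principal rank]{The Banach--Mazur distance between $\C(K)$ spaces for countable compacta of principal rank}
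\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Banach--Mazur distance from $\C([1,\omega^{\omega^\xi}\cdot k])$ to every $\C(K)$ space isomorphic to it, for all countable ordinals $\xi$ and all $k\in\en$. This solves the 1960 problem of Bessaga and Pe{\l}czy\'nski whenever one of the two compacta has the least rank that occurs in its isomorphism class. The distance is attained, does not depend on $\xi$, and is given by one of five quadratic formulas. In particular, for $k<m$ the distance between $\C([1,\omega\cdot k])$ and $\C([1,\omega\cdot m])$ is $3$ if $m\le 2k$ and $2+\sqrt3$ if $m>2k$.
\end{abstract}

\maketitle

\section*{Introduction}

For an ordinal $\gamma$, let $\C(\gamma)$ be the Banach space of real continuous functions on $[1,\gamma]$. Every infinite countable compact space is homeomorphic to exactly one interval $[1,\omega^\beta\cdot m]$ with $0<\beta<\omega_1$ and $m\in\en$ \cite{MS}. We call $\beta$ its \emph{rank}, and we say that the rank is \emph{principal} if it has the form $\omega^\xi$. Bessaga and Pe{\l}czy\'nski \cite{BP} showed that the isomorphism classes of the corresponding function spaces are indexed by the principal ranks: for $\alpha=\omega^\xi$, the space $\C(\omega^\beta\cdot m)$ is isomorphic to $\C(\omega^\alpha\cdot k)$ exactly when $\alpha\le\beta<\alpha\cdot\omega$. In the same paper they asked for the Banach--Mazur distances $d_{BM}$ between isomorphic spaces of this kind. Our main result answers their question for all pairs in which one of the ranks is principal.

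\begin{thmx}\label{thm:main}
Let $\xi<\omega_1$, $\alpha=\omega^\xi$, $\alpha\le\beta<\alpha\cdot\omega$ and $k,m\in\en$. If $\beta=\alpha$, assume (as we may, by symmetry) that $k\le m$. Let $n$ be the least integer with $\beta\le\alpha\cdot n$. Then $d_{BM}\bigl(\C(\omega^\alpha\cdot k),\C(\omega^\beta\cdot m)\bigr)$ equals
\[
\begin{cases}
D_1:=n+\sqrt{n^2-1}&\text{if }\beta<\alpha\cdot n\text{ or }m<k,\\
D_2:=n+\sqrt{(n-1)(n+3)}&\text{if }\beta=\alpha\cdot n\text{ and }m=k,\\
D_3:=n+1+\sqrt{n^2+2n-2}&\text{if }\beta=\alpha\cdot n\text{ and }k<m<2k,\\
D_4:=\tfrac12\bigl(2n+3+\sqrt{4n^2+4n-7}\bigr)&\text{if }\beta=\alpha\cdot n\text{ and }m=2k,\\
D_5:=n+1+\sqrt{n(n+2)}&\text{if }\beta=\alpha\cdot n\text{ and }m>2k.
\end{cases}
\]
In each case the distance is attained.
\end{thmx}

Taking $k=1$, we obtain the distance from the standard representative $\C(\omega^{\omega^\xi})$ of each Bessaga--Pe{\l}czy\'nski class to every member of that class. Taking $n=1$, we obtain the following dichotomy, which is new already for finite unions of convergent sequences.

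\begin{corx}\label{cor:main}
Let $\alpha=\omega^\xi$ be countable and let $k<m$. Then
\[
d_{BM}\bigl(\C(\omega^\alpha\cdot k),\C(\omega^\alpha\cdot m)\bigr)=
\begin{cases}3&\text{if }m\le2k,\\ 2+\sqrt3&\text{if }m>2k.\end{cases}
\]
\end{corx}

Let us place these results in context. Gordon \cite{Go} proved that $d_{BM}(\C(\omega),\C(\omega\cdot2))=3$, and for more than fifty years no other distance from $c=\C(\omega)$ to a non-isometric $\C(K)$ was known. Candido and Galego \cite{CG} estimated all these distances. Gergont and Piasecki \cite{GP24} showed that $d_{BM}(c,\C(\omega\cdot3))$ is not an integer, which answered a question of Pe{\l}czy\'nski \cite[Problem 28]{Pel}, and Korpalski and Plebanek \cite{KP} improved their bounds. Malec and Piasecki \cite{MP} found $d_{BM}(c,\C(\omega^n))$. C\'uth, Havelka, Rondo\v s and Sar\i\ \cite{CHRS} extended that formula to all principal ranks; this is the case $k=m=1$, $\beta=\alpha\cdot n$ of Theorem~\ref{thm:main}. Very recently, Gergont and Piasecki \cite{GP26} determined the distance from $c$ to every isomorphic $\C(K)$. This is the case $\xi=0$, $k=1$, and the numbers $D_4$ and $D_5$ first appear in their paper.

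In all these results the smaller compactum has a single point of maximal rank. When it has $k\ge2$ such points, the values $D_1$ and $D_3$ appear as well, and extra points may even decrease the distance. For example,
\[
d_{BM}(\C(\omega\cdot2),\C(\omega^2))=2+\sqrt3<2+\sqrt5=d_{BM}(\C(\omega),\C(\omega^2)).
\]
Thus the lower bound of \cite{MP} does not pass to all compacta with empty second derivative, as is suggested in \cite[Section 4]{KP}. Corollary~\ref{cor:main} may also be compared with the positive distances of \cite{CHRS}: for principal $\alpha$ and $m\ge3$, the smaller of the two positive distances between $\C(\omega^\alpha)$ and $\C(\omega^\alpha\cdot m)$ is $2+\sqrt5$, whereas the classical one is $2+\sqrt3$.

Our isomorphisms are assembled from transfinite versions of operators found in \cite{Go,CG,GP26}. The main work lies in the lower bounds. For $k=1$ an isomorphism has one limit functional, and the known arguments compare its masses at the points of maximal rank. In general there are $k$ limit functionals, and they may cancel one another, so their masses do not show which point to examine. We select the point by a maximal volume argument, which accounts for the thresholds $k$ and $2k$. The most delicate case, $m>2k$, is then settled by a weighted $\ell_1$ inequality. This also gives a new proof of the lower bounds in \cite{GP26}.

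Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:upper} we construct the isomorphisms. Section~\ref{sec:lower} reduces the lower bounds to inequalities between finitely many numbers and treats the first four cases, and Section~\ref{sec:last} treats the fifth. We do not solve the problem for pairs in which neither rank is principal. Section~\ref{sec:open} shows that the answer must be different there.

\section{Preliminaries}\label{sec:prelim}

We write $K^{(\gamma)}$ for the Cantor--Bendixson derivative of order $\gamma$ and $\height(K)$ for the least $\gamma$ with $K^{(\gamma)}=\emptyset$. The symbols $\simeq$ and $\sqcup$ denote homeomorphism and topological sum. By \cite{MS}, a countable compact space $K$ satisfies $K\simeq[1,\omega^\beta\cdot m]$ if and only if $K^{(\beta)}$ has exactly $m$ points; we use this without comment. For countable $K$ we identify $\C(K)^*$ with $\ell_1(K)$. A bounded function $\chi$ on $K$ acts on $\ell_1(K)$ by $\chi(v)=\sum_x\chi(x)v(x)$.

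The constants of Theorem~\ref{thm:main} satisfy
\begin{equation}\label{eq:const}
\begin{gathered}
\frac1{D_1}+\frac{2(n-1)}{D_1-1}=1,\qquad
\frac2{D_2+1}+\frac{2(n-1)}{D_2-1}=1,\qquad
\frac3{D_3}+\frac{2(n-1)}{D_3-1}=1,\\
\frac3{D_4}+\frac{2(n-1)}{D_4-D_4/(D_4-1)}=1,\qquad
\frac1{D_5}+\frac{2n}{D_5-1}=1,
\end{gathered}
\end{equation}
where $n\ge2$ in the first two equations. The first case of the theorem always has $n\ge2$. For $n=1$ the second case is trivial, and $D_3=D_4=3$.

We need one known result. It is \cite[Proposition 3.5]{CHRS}, a refinement of a result of Rondo\v s and Somaglia \cite[Proposition 2.4]{RS}. It is the only tool that requires the rank to be principal.

\begin{prop}\label{prop:RS}
Let $T:\C(K)\to\C(L)$ be an isomorphic embedding, let $P\subset V\subset K$ with $V$ open, and let $F\subset L$ be compact. Suppose that $\height(P)>\omega^\xi\ge\height(F)$. Then for every $\ep>0$ there are pairwise disjoint open sets $V_j\subset V$, points $x_j\in P$ and functions $\varphi_j\in\C(K,[0,1])$, $j\in\en$, such that $\varphi_j(x_j)=1$, $\varphi_j=0$ outside $V_j$, and $\norm{T\varphi_j|_F}<\ep$.
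\end{prop}

\section{Construction of the isomorphisms}\label{sec:upper}

In this section $\alpha$ is any nonzero countable ordinal. Put $Y=[1,\omega^\alpha)$ and $Y^+=Y\cup\{\infty\}=[1,\omega^\alpha]$. The topological sum of a nonempty countable family of copies of $Y$ is homeomorphic to $Y$, because the $\alpha$-th derivative of its one-point compactification is the added point.

Let $K=[1,\omega^\beta\cdot m]$ and $\alpha\cdot s\le\beta$, and put $K_l=K^{(\alpha\cdot l)}$. For $l<s$, the map $\pi_l$ sending $x\in K_l$ to the least point of $K_{l+1}$ that is not smaller than $x$ is a continuous retraction. The \emph{layer} $Z_l=K_l\setminus K_{l+1}$ is a sum of copies of $Y$. Put $\Delta_lf=(f-f\circ\pi_l)|_{Z_l}$. Then
\[
f\longmapsto\bigl(f|_{K_s},\Delta_0f,\dots,\Delta_{s-1}f\bigr)
\]
is a linear bijection of $\C(K)$ onto $\C(K_s)\oplus\C_0(Z_0)\oplus\dots\oplus\C_0(Z_{s-1})$, and
\begin{equation}\label{eq:tele}
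f(x)=f(x')+\sum_{l\in I}\Delta_lf(x_l)
\end{equation}
for some $x'\in K_s$, $I\subset\{0,\dots,s-1\}$ and $x_l\in Z_l$ depending only on $x\in K$.

We use three operators. For $\alpha=1$, the first comes from \cite{CG} and the other two from \cite{GP26}. The first was extended to all $\alpha$ in \cite{CHRS}.

\smallskip
\noindent\emph{(a) One interval.} Let $K=[1,\omega^{\alpha\cdot n}]$ with last point $p$, and let $t>1$. Identify $Y$ with $Z_0\sqcup\dots\sqcup Z_{n-1}$. Put $h_{n-1}=(t+1)/2$ and $h_l=(t-1)/2$ for $l<n-1$. Define an isomorphism $T:\C(K)\to\C(Y^+)$ by
\[
Tf(\infty)=f(p),\qquad Tf(y)=f(p)+h_l\Delta_lf(y)\quad(y\in Z_l).
\]
Since $\Delta_{n-1}f=f-f(p)$, we have $\norm T\le t$. If $\sum_l1/h_l\le1$, then \eqref{eq:tele} expresses $f(x)$ as a convex combination of values of $Tf$. Thus $\norm{T^{-1}}\le1$ whenever $\frac2{t+1}+\frac{2(n-1)}{t-1}\le1$.

\smallskip
\noindent\emph{(b) Two intervals.} Let $K=[1,\omega^{\alpha\cdot n}\cdot2]$ and $K_n=\{p_+,p_-\}$. Let $0<q\le t$, with $q<t$ if $n\ge2$. Put $h_{n-1}=t/2$ and $h_l=(t-q)/2$ for $l<n-1$. Adjoin an isolated point $*$ to $Y^+$, which does not change its homeomorphism type, and put
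\[
\begin{gathered}
Tf(*)=\tfrac t2\bigl(f(p_+)-f(p_-)\bigr),\qquad Tf(\infty)=\tfrac q2\bigl(f(p_+)+f(p_-)\bigr),\\
Tf(y)=Tf(\infty)+h_l\Delta_lf(y)\quad(y\in Z_l).
\end{gathered}
\]
Then $\norm T\le t$. With $H=\sum_{l\in I}1/h_l$, formula \eqref{eq:tele} becomes
\[
f(x)=\pm\frac{Tf(*)}t+\Bigl(\frac1q-H\Bigr)Tf(\infty)+\sum_{l\in I}\frac{Tf(x_l)}{h_l}.
\]
For $t=D_4$ and $q=t/(t-1)$, \eqref{eq:const} gives $H\le1/q$, so $\norm{T^{-1}}\le1/t+1/q=1$. For $n=1$ and $q=t$ we get $\norm{T^{-1}}\le3/t$.

\smallskip
\noindent\emph{(c) Pairing.} Let $t>1$, $z\in\C(Y^+)$ and $e\in\C_0(Y)$. Define a function on the one-point compactification of $Y\sqcup Y$, which is a copy of $Y^+$, to be $z+\frac{t-1}2e$ on one summand, $z-\frac{t-1}2e$ on the other, and $z(\infty)$ at infinity. This is a linear bijection of $\C(Y^+)\oplus\C_0(Y)$ onto $\C(Y^+)$. If $\norm z\le1$ and $\norm e\le2$, the image has norm at most $t$. If the image has norm at most $1$, then $\norm z\le1$ and $\norm e\le2/(t-1)$.

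\begin{lemma}\label{lem:hub}
Let $s,j\in\en$, let $K$ be a countable compact space of rank at least $\alpha\cdot s$, and let $t>1$ satisfy $\frac1t+\frac{2s}{t-1}=1$. Then there is an isomorphism $T$ of $\C(K\sqcup[1,\omega^\alpha\cdot j])$ onto $\C(K_s\sqcup[1,\omega^\alpha\cdot j])$ with $\norm T\le t$ and $\norm{T^{-1}}\le1$.
\end{lemma}

\begin{proof}
Put $Tf=tf$ on $K_s$. Regard $(\Delta_0f,\dots,\Delta_{s-1}f)$ as one element $e$ of $\C_0(Y)$, and apply (c) to $e$ and to the restriction of $f$ to one of the $j$ copies of $Y^+$. On the other copies put $Tf=f$. The bound on $T^{-1}$ follows from \eqref{eq:tele}.
\end{proof}

\begin{prop}\label{prop:upper}
In each case of Theorem~\ref{thm:main} there is an isomorphism of $\C(\omega^\beta\cdot m)$ onto $\C(\omega^\alpha\cdot k)$ whose distortion is at most the stated constant.
\end{prop}

\begin{proof}
Let $K=[1,\omega^\beta\cdot m]$ and $L=[1,\omega^\alpha\cdot k]$. If $n\ge2$, then $K\simeq K\sqcup[1,\omega^\alpha\cdot j]$ for every $j$.

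In the first case apply Lemma~\ref{lem:hub} with $s=n-1$. Take $j=k$ if $\beta<\alpha\cdot n$, since $K_{n-1}$ then has rank less than $\alpha$, and take $j=k-m$ otherwise. In the fifth case apply the lemma with $s=n$ and $j=k$. It is applied to $K$ itself if $n\ge2$, and to $[1,\omega^\alpha\cdot(m-k)]$ if $n=1$. In the second and fourth cases take the direct sum of $k$ copies of (a), respectively (b).

In the third case let $t=D_3$, and write $K=K'\sqcup K''$, where $K'\simeq[1,\omega^\beta]$ has last point $p$. The space $K''_{n-1}$ consists of $m-1$ copies of $Y^+$, and $k-1\le m-1\le2(k-1)$. Divide these copies into $k-1$ groups of one or two. Use multiplication by $t$ on each single copy, and (b) with $n=1$, $q=t$ on each pair. This gives an isomorphism of $\C(K''_{n-1})$ onto $\C(\omega^\alpha\cdot(k-1))$ of norm at most $t$, whose inverse has norm at most $3/t$. If $n=1$, it remains to add the identity on $\C(K')$.

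If $n\ge2$, then $K'$ is homeomorphic to the space obtained by gluing a copy of $Y^+$ to $K'$ so that $\infty=p$. A function on this space is a pair $(f',z)$ with $f'(p)=z(\infty)$. Apply (a) to $f'$; this is allowed because $2/(t+1)\le3/t$. Apply (c) to $z$ and to $(\Delta_0f,\dots,\Delta_{n-2}f)$, computed on $K''$. The two resulting functions agree at $\infty$, so together they form a function on two copies of $Y^+$ glued at $\infty$. This space is homeomorphic to $Y^+$, and we take it as the last component of $L$. The resulting map is a bijection of norm at most $t$. By \eqref{eq:tele}, the norm of its inverse is at most $3/t+2(n-1)/(t-1)=1$.
\end{proof}

\section{Lower estimates}\label{sec:lower}

From now on $\alpha=\omega^\xi$, $K=[1,\omega^\beta\cdot m]$ and $L=[1,\omega^\alpha\cdot k]$. Let $D$ be the constant given by Theorem~\ref{thm:main}. Aiming at a contradiction, we suppose that there is an isomorphism $T:\C(K)\to\C(L)$ of distortion less than $D$. We scale it so that $\norm T<D$ and $\norm{T^{-1}}<1$.

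\subsection{Two norms on the dual space}

For $y\in L$ put $\mu_y=T^*\delta_y$. Every $v\in\ell_1(K)$ has a unique expansion $v=\sum_{y\in L}v_y\mu_y$ with summable coefficients. Put $\abs v_L=\sum_y\abs{v_y}$. Then
\[
\abs v_L\le\norm v\le D\abs v_L .
\]
Let $L^{(\alpha)}=\{y_1,\dots,y_k\}$, and write
\[
\mu_i=\mu_{y_i},\qquad w_i=\norm{\mu_i}\in[1,D),\qquad h_i=\tfrac12(D-w_i).
\]
To a point $x\in K$ we attach the following quantities:
\begin{equation}\label{eq:data}
\theta_i=\mu_i(x),\qquad s_i=w_i-2\abs{\theta_i},\qquad
\delta_x=\sum_{i=1}^ku_i\mu_i+\eta,\qquad r=\abs\eta_L .
\end{equation}
Here the expansion of $\eta$ involves only points outside $L^{(\alpha)}$, so $r+\sum_i\abs{u_i}\le1$. Once $x$ is fixed, we may assume that all $\theta_i\ge0$, by changing the sign of $Tf$ on some of the $k$ intervals making up $L$.

Let $\gamma\in\er^k$ and $\lambda,\lambda'\ge0$. We call $(\gamma,\lambda,\lambda')$ \emph{admissible at $x$} if, for every $i$,
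\[
\gamma_i+\lambda(h_i+\theta_i^+)\le1,\qquad
-\gamma_i+\lambda(h_i+\theta_i^-)\le1,\qquad
\abs{\gamma_i}+\lambda'h_i\le1 .
\]
Note that $h_i+\abs{\theta_i}=(D-s_i)/2$. Hence $(0,\lambda,\lambda')$ is admissible provided that $\lambda\le2/(D-s_i)$ and $\lambda'\le2/(D-w_i)$ for all $i$.

The next proposition contains all the topology we need. Estimates of this type for $L=[1,\omega]$ are found in \cite{MP,KP,GP26}.

\begin{prop}\label{prop:test}
Let $N\in\en$, $x\in K^{(\alpha\cdot N)}$, and let $(\gamma,\lambda,\lambda')$ be admissible at $x$. Then
\begin{equation}\label{eq:test}
r+\sum_{i=1}^ku_i\gamma_i+\lambda+(N-1)\lambda'\le\norm{T^{-1}}<1 .
\end{equation}
\end{prop}

\begin{proof}
For $x\in K$ put $J_i(x)=[-h_i-\theta_i^-,h_i+\theta_i^+]$. Fix $R>1$.

\begin{claim}
Let $\nu$ be an ordinal, $x\in K^{(\nu+\alpha)}$, $f\in\C(K)$ and $\lambda\ge0$. Suppose that $\norm{Tf}<R$ and that $\abs{Tf(y_i)+\lambda s}<R$ for all $i$ and all $s\in J_i(x)$. Then for every $\ep>0$ there are $x'\in K^{(\nu)}$ and $f'\in\C(K)$ such that $\norm{Tf'}<R$, $f'(x')>f(x)+\lambda-\ep$, and
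\[
\abs{Tf'(y_i)-Tf(y_i)}<\ep,\qquad\abs{\mu_i(x')}<\ep\qquad(1\le i\le k).
\]
\end{claim}

Let $\delta>0$. Choose a clopen neighbourhood $V$ of $x$ such that $f>f(x)-\delta$ on $V$ and $\abs{\mu_i}(V\setminus\{x\})<\delta$ for all $i$. The map $y\mapsto\mu_y$ is weak$^*$ continuous. Hence $y_i$ has an open neighbourhood $O_i$ on which
\[
\abs{Tf(y)-Tf(y_i)}<\delta,\quad\abs{\mu_y(V)-\theta_i}<\delta,\quad\abs{\mu_y}(K\setminus V)>w_i-\abs{\theta_i}-\delta .
\]
For $y\in O_i$ it follows that $\abs{\mu_y}(V)<2h_i+\abs{\theta_i}+\delta$. If $0\le\varphi\le\mathbf 1_V$, then $\abs{2\mu_y(\varphi)-\mu_y(V)}\le\abs{\mu_y}(V)$, so $T\varphi(y)$ lies within $\delta$ of $J_i(x)$.

The compact set $F=L\setminus\bigcup_iO_i$ has height at most $\alpha$, while $P=V\cap K^{(\nu)}$ has height greater than $\alpha$. Apply Proposition~\ref{prop:RS} with $\delta$ in place of $\ep$, and choose $j$ with $\abs{\mu_i}(V_j)<\delta$ for all $i$. If $\delta$ is small enough, then $x'=x_j$ and $f'=f+\lambda\varphi_j$ satisfy the claim.

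Now let $\ep>0$. Prescribing signs at finitely many points, choose $g$ in the unit ball of $\C(L)$ such that $g(y_i)=\gamma_i$ and $T^{-1}g(x)>r+\sum_iu_i\gamma_i-\ep$. Apply the claim to $T^{-1}g$ once with $\lambda$, and then $N-1$ times with $\lambda'$. After the first step we have $J_i(x')\subset[-h_i-\ep,h_i+\ep]$, and the values at $y_i$ stay within $N\ep$ of $\gamma_i$. So, by admissibility, all the steps are allowed when $\ep$ is small. We obtain a function of norm at most $R\norm{T^{-1}}$ that exceeds the left-hand side of \eqref{eq:test} minus $(N+1)\ep$ at some point. Let $\ep\to0$ and $R\to1$.
\end{proof}

\subsection{The choice of a point}

Let $E$ be a subspace of $\ell_1(K)$. We say that $x\in K$ is \emph{represented on $B\subset K\setminus\{x\}$ over $E$} if there is $\chi:K\to[-1,1]$, vanishing outside $B$, such that $\chi(v)=v(x)$ for all $v\in E$. In that case $\abs{v(x)}\le\abs v(B)$ for $v\in E$. We say that $x$ is \emph{doubly represented over $E$} if it is represented on two disjoint sets $B_1$ and $B_2$.

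\begin{lemma}\label{lem:volume}
Let $\dim E\le s$ and let $P\subset K$ be finite. There are disjoint sets $B_1,B_2\subset P$, each with at most $s$ points, such that every $x\in P\setminus B_1$ is represented on $B_1$ over $E$, and every $x\in P\setminus(B_1\cup B_2)$ is also represented on $B_2$.
\end{lemma}

\begin{proof}
This is the usual argument for Auerbach bases. Among the evaluations at points of $P$, regarded as elements of $E^*$, choose a basis of their linear span whose determinant has maximal modulus. Let $B_1$ be the corresponding set of points. By Cramer's rule, the other evaluations have coefficients in $[-1,1]$. Repeat this for $P\setminus B_1$.
\end{proof}

Put $E_0=\operatorname{span}\{\mu_1,\dots,\mu_k\}$. If $\psi:K\to[-1,1]$ annihilates $E_0$ and $\psi(x)=1$, then $\psi(\eta)=1$ in \eqref{eq:data}. Therefore
\begin{equation}\label{eq:r}
r\ge1/D .
\end{equation}
In particular, this holds when $x$ is represented over $E_0$, since we may take $\psi=\mathbf 1_{\{x\}}-\chi$.

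\begin{lemma}\label{lem:three}
Suppose that $x$ is doubly represented over a space containing $\mu_i$, and that $\theta_i>0$. Then $\theta_i\le w_i/3$ and
\begin{equation}\label{eq:three}
w_i-1\ge\frac{4\theta_i}D,\qquad
u_i(D+\theta_i)\ge3+D\Bigl(1-\frac{w_i-1}{\theta_i}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $i$. Let $v_0,v_1,v_2$ be the restrictions of $\mu$ to $\{x\}$, to $B_1$, and to the rest of $K$. Each of them has norm at least $\theta$, so $\theta\le w/3$. Let $c_j$ be the coefficient of $\mu$ in the expansion of $v_j$. Then $c_0=u\theta$ and $c_0+c_1+c_2=1$. Since
\[
\norm{v_j-c_j\mu}\ge\theta\bigl(\abs{1-c_j}+2\abs{c_j}\bigr)\ge\theta(1+c_j),
\]
we have
\[
\norm{v_j}\ge\abs{v_j}_L=\abs{c_j}+\abs{v_j-c_j\mu}_L\ge c_j+\theta(1+c_j)/D .
\]
Summing over $j=0,1,2$ gives the first inequality in \eqref{eq:three}. Summing over $j=1,2$ gives $w-\theta\ge1-u\theta+\theta(3-u\theta)/D$, which is the second.
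\end{proof}

\subsection{The first three cases}\label{subsec:easy}

Suppose that we are in the first case, so $D=D_1$. The set $K^{(\alpha\cdot(n-1))}$ is infinite. Given $\ep>0$, it therefore contains a point $x$ with $\abs{\theta_i}\le\ep$ for all $i$. Then $\abs{\eta(x)}\ge1-\ep$, so $r\ge(1-\ep)/D$. The triple $(0,\lambda,\lambda)$ with $\lambda=2/(D-1+2\ep)$ is admissible. Apply \eqref{eq:test} with $N=n-1$ and let $\ep\to0$. We get $1/D+2(n-1)/(D-1)\le\norm{T^{-1}}<1$, contrary to \eqref{eq:const}.

In the remaining cases $\beta=\alpha\cdot n$, and we always take $N=n$. Put $P=K^{(\beta)}$, so that $\abs P=m$. We number the $\mu_i$ so that $w_1=\min_iw_i$.

Let $m=k$ and $n\ge2$. For each $i\ge2$ there is at most one $x$ with $\abs{\mu_i(x)}>w_i/2$. Hence some $x\in P$ has $s_i\ge0$ for all $i\ge2$, and trivially $s_1\ge-w_1$. By \eqref{eq:test},
\[
1>\frac2{D+w_1}+\frac{2(n-1)}{D-w_1}\ge\frac2{D+1}+\frac{2(n-1)}{D-1}=1,
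\]
since the middle expression increases with $w_1$. This is a contradiction.

Let $m>k$. By Lemma~\ref{lem:volume}, some $x\in P$ is represented over $E_0$. At this point $r\ge1/D$ and $s_i\ge0$ for all $i$. So \eqref{eq:test} gives
\begin{equation}\label{eq:gordon}
\frac3D+\frac{2(n-1)}{D-w_1}<1 .
\end{equation}
As $w_1\ge1$, this is impossible for $D=D_3$. This settles the third case, and also the fourth when $n=1$.

\subsection{The case $m=2k$}\label{subsec:2k}

Let $n\ge2$ and $D=D_4$, so that $D>5$. Put $w_0=D/(D-1)$. By \eqref{eq:gordon} and \eqref{eq:const} we have $w_1<w_0$. Thus
\[
t:=(D-1)(w_0-w_1)=D-(D-1)w_1\in(0,1].
\]

\emph{Step 1: $\mu_1$ has a dominant atom.} For $z\in K$, let $c_z$ be the coefficient of $\mu_1$ in the expansion of $\delta_z$. Choose $z_0$ maximizing $\abs{\mu_1(z)}$, and put $t'=2\abs{\mu_1(z_0)}-w_1$. Then
\[
1\ge\abs{c_z}+\frac{\norm{\delta_z-c_z\mu_1}}D\ge\abs{c_z}+\frac{1-t'\abs{c_z}}D,
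\]
so $\abs{c_z}\le(D-1)/(D-t')$. Since $\sum_z\mu_1(z)c_z=1$, we get $w_1(D-1)\ge D-t'$, that is, $t'\ge t$. Consequently $\abs{\mu_1(z_0)}>w_1/2$, and $s_1\ge t$ at every point other than $z_0$.

\emph{Step 2: the point.} Apply Lemma~\ref{lem:volume} to $E=\operatorname{span}\{\mu_2,\dots,\mu_k\}$. There are two distinct points $x,x'\in P\setminus(B_1\cup B_2)$. Let $\chi$ represent $x$ on $B_1$, and let $\chi'$ represent $x'$ on $B_2$. The functions $\psi=\mathbf 1_{\{x\}}-\chi$ and $\psi'=\mathbf 1_{\{x'\}}-\chi'$ annihilate $E$ and have disjoint supports. By symmetry we may assume that $\abs{\psi(\mu_1)}\le\abs{\psi'(\mu_1)}$. Then $\psi-c\psi'$ annihilates $E_0$ for some $c\in[-1,1]$, so \eqref{eq:r} holds at $x$. Moreover $x\ne z_0$, because otherwise
\[
\abs{\psi(\mu_1)}\ge\abs{\mu_1(z_0)}-\abs{\mu_1}(B_1)>\abs{\mu_1}(\{x'\}\cup B_2)\ge\abs{\psi'(\mu_1)} .
\]
From now on we work at $x$, with all $\theta_i\ge0$.

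\emph{Step 3: an admissible triple.} Put $\delta=t/2$ and $\lambda'=2/(D-w_1)$. We find an admissible $(\gamma,\lambda,\lambda')$ with
\begin{equation}\label{eq:step3}
\sum_iu_i\gamma_i+\lambda\ge\frac2{D-\delta}.
\end{equation}
If all $s_i\ge\delta$, take $\gamma=0$ and $\lambda=2/(D-\delta)$. Otherwise choose $i$ with $s_i$ minimal, and omit it from the notation. Then $s<\delta\le1/2$, and $i\ge2$ by Step 1. Put
\[
\lambda_0=\frac2{D-s},\qquad\gamma_i=\frac{w-w_1}{D-w_1},\qquad\lambda=(1-\gamma_i)\lambda_0,
\]
and let the other coordinates of $\gamma$ be zero. This triple is admissible. Since $D-w_1\le D-\delta$, inequality \eqref{eq:step3} follows once we show that
\begin{equation}\label{eq:need}
(u-\lambda_0)(w-w_1)\ge\lambda_0(\delta-s).
\end{equation}

Write $w=1+X$. From $s<1/2$ we get $4\theta>1+2X$, so Lemma~\ref{lem:three} applies. It gives $s\ge w/3$, and therefore
\[
X<\tfrac12,\qquad\theta<\tfrac12,\qquad\delta-s\le\tfrac16(1-2X),\qquad t>\tfrac23 .
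\]
The first inequality in \eqref{eq:three} gives $DX>1+2X$. Hence
\[
w_1-1=\frac{1-t}{D-1}<\frac1{3(D-1)}<\frac X3,
\]
so that $w-w_1\ge2X/3$. Next, $\lambda_0\le2/(D-\frac12)\le3/(D+\frac12)$ and $1-X/\theta\ge(1-2X)/(1+2X)$. So the second inequality in \eqref{eq:three} yields
\[
u-\lambda_0\ge\frac{D(1-2X)}{(1+2X)(D+\frac12)} .
\]
Using $DX>1+2X$ once more, we obtain
\[
(u-\lambda_0)(w-w_1)\ge\frac{2(1-2X)}{3(D+\frac12)}\ge\frac{1-2X}{3(D-\frac12)}\ge\lambda_0(\delta-s),
\]
which is \eqref{eq:need}.

\emph{Step 4: the contradiction.} By \eqref{eq:test}, \eqref{eq:r} and \eqref{eq:step3},
\[
\frac1D+\frac2{D-\delta}+\frac{2(n-1)}{D-w_1}<1=\frac3D+\frac{2(n-1)}{D-w_0}.
\]
However, $\frac2{D-\delta}-\frac2D\ge t/D^2$, while
\[
\frac{2(n-1)}{D-w_0}-\frac{2(n-1)}{D-w_1}=\Bigl(1-\frac3D\Bigr)\frac{t}{(D-1)(D-w_1)}\le\frac{(D-3)t}{D^2(D-2)}\le\frac t{D^2}.
\]
This contradiction settles the fourth case.

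\section{The case $m>2k$}\label{sec:last}

Here $D=D_5$. Put
\[
d=\frac1D\le2-\sqrt3<0.27,\qquad\tau=\frac1{D-1}.
\]
Then $(1-d)\tau=d$ and $d+2n\tau=1$. By Lemma~\ref{lem:volume}, some $x\in K^{(\beta)}$ is doubly represented over $E_0$, say by $\chi_1$ and $\chi_2$. We fix this point and assume that all $\theta_i\ge0$.

The idea is to replace the $k$ limit functionals by the single vector
\[
\zeta=\sum_iu_i\mu_i=\delta_x-\eta .
\]
We put
\[
U=\abs\zeta_L,\qquad\rho=\zeta(x),\qquad b=\norm\zeta-\abs\rho,\qquad A=Dr-1 .
\]
Since $\chi_1(\zeta)=\chi_2(\zeta)=\rho$ and $Dr\ge\norm\eta=\abs{1-\rho}+b$, we have
\begin{equation}\label{eq:basic}
A\ge b-\rho\ge\abs\rho,\qquad U+r\le1 .
\end{equation}
We shall bound $U$ from below by Proposition~\ref{prop:test}, and from above by an argument that involves only the two norms. The bounds will be incompatible.

\subsection{The lower bound for $U$}

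\begin{lemma}\label{lem:low}
Put $\kappa=A+\rho-2\tau$. Then
\begin{equation}\label{eq:low}
U>(1-d)A+b-\rho+2\kappa^+ .
\end{equation}
Moreover, $0<\rho\le0.37$ and $A+\rho\le0.74$.
\end{lemma}

\begin{proof}
Put $W=\sum_i\abs{u_i}(w_i-1)$. For $\sigma\in[0,1]$ put $c_i(\sigma)=\bigl(2\theta_i-\sigma(D-s_i)\bigr)^+$. Call $\sigma$ \emph{feasible} if $c_i(\sigma)\le2(w_i-1)$ for all $i$. For a feasible $\sigma$ define
\[
\lambda=2\tau(1-\sigma),\qquad\lambda'=2\tau,\qquad
\gamma_i=\begin{cases}\tau\bigl(w_i-1-c_i(\sigma)\bigr)&\text{if }u_i\ge0,\\-\tau(w_i-1)&\text{if }u_i<0.\end{cases}
\]
We have $\abs{\gamma_i}\le\tau(w_i-1)=1-\lambda'h_i$, which gives the last two conditions of admissibility. The first holds because
\[
\gamma_i+\lambda(h_i+\theta_i)\le\tau\bigl(D-1+2\theta_i-\sigma(D-s_i)-c_i(\sigma)\bigr)\le1 .
\]
Insert this triple in \eqref{eq:test}, use $1=d+2n\tau$, and multiply by $D-1$. We obtain
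\begin{equation}\label{eq:sigma}
(1-d)A+W<2\sigma+\sum_iu_i^+c_i(\sigma).
\end{equation}
We use two values of $\sigma$.

First let $\sigma$ be the least feasible number; it exists because $1$ is feasible. We show that the right-hand side of \eqref{eq:sigma} is at most $2\sum_iu_i^+\theta_i$. This is clear if $\sigma=0$. If $\sigma>0$, then $2\theta_i-\sigma(D-s_i)=2(w_i-1)$ for some $i$. For this index $w_i-1<\theta_i$, so $s_i<1-\theta_i$. By \eqref{eq:three},
\[
u_i(D-s_i)\ge\frac{3(D-1+\theta_i)}{D+\theta_i}\ge2 .
\]
Hence $2\sigma+u_ic_i(\sigma)\le2u_i\theta_i$, as required. Since
\begin{equation}\label{eq:W}
W\ge\sum_i\abs{u_i}\theta_i+b-U,
\end{equation}
we conclude that
\begin{equation}\label{eq:B1}
U>(1-d)A+b-\rho .
\end{equation}

Next let $\sigma=2/(3D-1)$, so that $(2+\sigma)/3=\sigma D$. From $\theta_i\le w_i/3$ we get $c_i(\sigma)\le\sigma D(w_i-1)$. In particular $\sigma$ is feasible, and \eqref{eq:sigma} gives $(1-d)A+W<2\sigma+\sigma DW$. This rearranges to
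\begin{equation}\label{eq:B2}
(3-d)A+W<4\tau .
\end{equation}
By \eqref{eq:W} we have $W\ge b+\rho-U$. So \eqref{eq:B2} implies $U>(1-d)A+b-\rho+2\kappa$. Together with \eqref{eq:B1}, this proves \eqref{eq:low}.

Since $U\le\norm\zeta=b+\abs\rho$ and $A\ge0$, inequality \eqref{eq:B1} forces $\rho>0$. If $n=1$, combine \eqref{eq:B1} with $U\le1-r=1-d-dA$. We get
\[
A+\rho\le A+b-\rho<1-d=\sqrt3-1<0.74 .
\]
If $n\ge2$, then $D\ge3+2\sqrt2$, and \eqref{eq:B2} gives $A+\rho\le2A<0.6$. In both cases $\rho\le(A+\rho)/2\le0.37$.
\end{proof}

\subsection{The upper bound for $U$}

\begin{lemma}\label{lem:up}
We have
\begin{equation}\label{eq:up}
M:=(1-\rho)U+\rho r+2d\rho\le db+(1-d)(A+\rho).
\end{equation}
\end{lemma}

\begin{proof}
The function $\Omega=\chi_1-\chi_2$ is bounded by $1$, vanishes at $x$, and annihilates $E_0$. Hence $\Omega(\eta)=0$. Define a seminorm on $\ell_1(K)$ by
\[
[v]=\sum_{y\in L}\abs{v_y}\bigl(1-d\abs{\Omega(\mu_y)}\bigr).
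\]
The weights are nonnegative because $\norm{\mu_y}\le D$, and $[\zeta]=U$. For $z\in K$ we have $[\delta_z]\le1-d\abs{\Omega(z)}$. Since $\abs\Omega=\abs{\chi_1}+\abs{\chi_2}$, it follows that
\begin{equation}\label{eq:weighted}
[v]\le\norm v-d\bigl(\abs{\chi_1(v)}+\abs{\chi_2(v)}\bigr)\qquad(v\in\ell_1(K)).
\end{equation}

Split the expansion of $\eta$ into two parts, according to whether $\eta_y\Omega(\mu_y)$ is nonnegative or negative. Call the parts $\eta_1$ and $\eta_2$, numbered so that $p:=\eta_1(x)\ge q:=\eta_2(x)$. Then $p+q=1-\rho$. Put $r_j=\abs{\eta_j}_L$ and $\Gamma=\abs{\Omega(\eta_1)}=\abs{\Omega(\eta_2)}$. By construction,
\begin{equation}\label{eq:parts}
[\eta_j]=r_j-d\Gamma,\qquad p+\Gamma\le Dr_1,\qquad\abs q+\Gamma\le Dr_2 .
\end{equation}
Adding the last two inequalities gives $2\Gamma\le A+\rho$, so $\Gamma\le0.37$.

We apply \eqref{eq:weighted} to the following three vectors, all of which vanish at $x$:
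\begin{align*}
v_0&=\zeta-\rho\delta_x=(1-\rho)\zeta-\rho\eta,\\
v_1&=p\delta_x-\eta_1=p\zeta-(1-p)\eta_1+p\eta_2,\\
v_2&=q\delta_x-\eta_2=q\zeta+q\eta_1-(1-q)\eta_2 .
\end{align*}
Here $v_1+v_2=v_0$, $\norm{v_0}=b$, and $\chi_1(v_0)=\chi_2(v_0)=\rho$. With $Q=Dr_2-q$ we also have
\[
\norm{v_2}\le Q,\qquad\norm{v_1}\le Dr_1-p=A+\rho-Q .
\]
The expansions of $\zeta$, $\eta_1$ and $\eta_2$ involve disjoint subsets of $L$, so $[\,\cdot\,]$ is additive on their multiples. For $v_0$, inequality \eqref{eq:weighted} reads
\begin{equation}\label{eq:v0}
M\le b+2d\rho\Gamma .
\end{equation}

\emph{Case 1: $q\ge\frac23\Gamma$.} Add the inequalities \eqref{eq:weighted} for $v_1$ and $v_2$. We obtain
\[
(1-\rho)U+(\rho+2q)[\eta_1]+(\rho+2p)[\eta_2]\le A+\rho-2d\rho .
\]
By \eqref{eq:parts} we have $[\eta_1]\ge dp$ and $[\eta_2]\ge dq$. Therefore
\begin{equation}\label{eq:v12}
M\le A+\rho+2d\rho\Gamma-4dpq .
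\end{equation}
The function $q\mapsto q(1-\rho-q)$ increases for $q\le(1-\rho)/2$. Hence
\[
2(1-d)pq\ge1.46\cdot\tfrac23\Gamma\,\bigl(0.63-\tfrac23\cdot0.37\bigr)\ge0.37\,\Gamma\ge\rho\Gamma .
\]
Adding $d$ times \eqref{eq:v0} to $1-d$ times \eqref{eq:v12}, we get \eqref{eq:up}.

\emph{Case 2: $q<\frac23\Gamma$.} We use $v_1$ alone. We have
\[
\abs{\chi_1(v_1)}+\abs{\chi_2(v_1)}\ge2\rho-\norm{v_2}\ge2\rho-Q,
\]
so \eqref{eq:weighted} gives
\[
pU+(1-p)r_1+pr_2-d\Gamma\le A+\rho-2d\rho-(1-d)Q .
\]
Substituting $p=1-\rho-q$, we can write this as
\begin{equation}\label{eq:v1}
M\le A+\rho-R,\qquad R:=(1-d)Q-d\Gamma+(1-2\rho)r_2-q(U-r_1+r_2).
\end{equation}

We check that $R\ge\Gamma/8$. If $q<0$, then $Q\ge\Gamma+2\abs q$ and $-q(U-r_1+r_2)\ge-\abs q$, so $R\ge(1-2d)\Gamma$. If $q\ge0$, then \eqref{eq:parts} gives $Q\ge\Gamma$, $r_2\ge d(\Gamma+q)$, and $r_1\ge d(p+\Gamma)\ge d(1-\rho)$. In particular
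\[
U-r_1+r_2\le1-2r_1\le1-2d(1-\rho).
\]
Consequently,
\[
R\ge(1-d-2d\rho)\Gamma-(1-3d+4d\rho)q\ge\Bigl(\tfrac13-d\bigl(\tfrac{14}3\rho-1\bigr)\Bigr)\Gamma\ge\frac\Gamma8 .
\]
Thus $(1-d)R\ge0.09\,\Gamma\ge2d^2\rho\Gamma$. Adding $d$ times \eqref{eq:v0} to $1-d$ times \eqref{eq:v1}, we get \eqref{eq:up}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are given by Proposition~\ref{prop:upper}. The lower bounds in the first four cases were proved in Subsections~\ref{subsec:easy} and~\ref{subsec:2k}. It remains to derive a contradiction from Lemmas~\ref{lem:low} and~\ref{lem:up}.

Put $a=b-\rho$, so that $\rho\le a\le A$ by \eqref{eq:basic}. Since $r=d(1+A)$, inequality \eqref{eq:up} can be written as
\[
(1-\rho)U\le da+(1-d)A+\rho(1-3d-dA).
\]
Inserting \eqref{eq:low}, we obtain
\begin{align*}
2(1-\rho)\kappa^+&<\rho\bigl((1-2d)A+1-3d\bigr)-(1-\rho-d)a\\
&\le\rho\bigl((1-2d)A+\rho-2d\bigr)\\
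&\le\rho\bigl((1-d)(A+\rho)-2d\bigr)=\rho(1-d)\kappa .
\end{align*}
This is impossible for $\kappa\le0$. It is also impossible for $\kappa>0$, because $\rho<2(1-\rho)$.

Hence every isomorphism has distortion at least the stated constant, and the isomorphisms of Proposition~\ref{prop:upper} attain it.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

The constructions of Section~\ref{sec:upper} work for every nonzero countable $\alpha$. So the formulas of Theorem~\ref{thm:main} are upper bounds for all isomorphic pairs. They are not always exact.

\begin{remark}
Let $\alpha=\omega+1$ and $n\ge2$, so that $\alpha\cdot n=\omega\cdot n+1$. Put $K=[1,\omega^{\alpha\cdot n}]$ and $L=[1,\omega^\alpha]$. Then $K^{(\omega\cdot(n-1))}\simeq L$, and neither space changes if we add a copy of $[1,\omega^\omega]$. Lemma~\ref{lem:hub}, applied with $\omega$ in place of $\alpha$ and with $s=n-1$, gives
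\[
d_{BM}\bigl(\C(\omega^\alpha),\C(\omega^{\alpha\cdot n})\bigr)\le n+\sqrt{n^2-1}<n+\sqrt{(n-1)(n+3)} .
\]
Thus Theorem~\ref{thm:main} fails without the assumption that $\alpha$ is principal.
\end{remark}

This example depends on the fact that $\alpha$ has a smaller term after the leading one in its Cantor normal form. We know of no counterexample without such a term.

\begin{question}
Does Theorem~\ref{thm:main} hold for $\alpha=\omega^\xi\cdot p$, where $p\in\en$ is arbitrary? In particular, is $d_{BM}(\C(\omega^2),\C(\omega^3))=2+\sqrt3$?
\end{question}

For $k<m\le2k$, Gordon's lower bound \cite{Go} and Proposition~\ref{prop:upper} show that the value $3$ in Corollary~\ref{cor:main} is correct at every nonzero countable rank. This suggests the following question about the other half of that corollary.

\begin{question}
Is $d_{BM}(\C(\omega^\alpha\cdot k),\C(\omega^\alpha\cdot m))=2+\sqrt3$ for all $0<\alpha<\omega_1$ and all $m>2k$?
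\end{question}

\end{document}
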